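\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Xan}{X^{\an}}
\newcommand{\Ktilde}{\widetilde{K}}
\newcommand{\AS}{\mathcal{A}}
\newcommand{\XS}{\mathcal{X}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cl}{cl}

\title[Poincar\'e duality by integration on skeleta]{Poincar\'e duality for non-archimedean curves by integration on skeleta}
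\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Jell's theorem that the tropical Dolbeault cohomology of a smooth projective non-archimedean curve satisfies Poincar\'e duality exactly when $\Pic^0$ of each component of a strictly semistable reduction is torsion. We solve $d''\alpha=\omega$ by integrating along the edges of a skeleton. An explicit formula shows that the solution is a smooth form precisely when its values at each vertex form a principal real divisor. The proof uses neither sheaf cohomology nor potential theory, and it determines the tropical Hodge numbers also when duality fails.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field, complete for a non-trivial non-archimedean absolute value, and let $X$ be a connected smooth projective curve over $K$. The Berkovich space $\Xan$ carries the sheaves $\AS^{p,q}$ of smooth real forms of A.~Chambert-Loir and A.~Ducros \cite{CLD}. The $d''$-cohomology $\HH^{p,q}(\Xan)$ of their global sections is the tropical Dolbeault cohomology of $X$, and its dimensions $h^{p,q}$ are the tropical Hodge numbers. Integrating wedge products gives pairings
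\begin{equation}\label{pairings}
\HH^{0,0}(\Xan)\times\HH^{1,1}(\Xan)\to\R,
\qquad
\HH^{1,0}(\Xan)\times\HH^{0,1}(\Xan)\to\R,
\end{equation}
and $X$ \emph{satisfies Poincar\'e duality} if both are perfect. Our aim is a direct proof of the following theorem of P.~Jell \cite[Theorem 4.2]{JellHodge}.

\begin{theointro}[Jell]\label{ThmA}
Poincar\'e duality holds for $X$ if and only if $X$ has a strictly semistable model $\XS$ over the valuation ring of $K$ such that $\Pic^0(C)$ is a torsion group for each irreducible component $C$ of the special fiber $\XS_s$.
\end{theointro}

We obtain it from a computation that is valid for every $X$. Fix any strictly semistable model $\XS$, let $\Sigma$ be the dual graph of $\XS_s$, and put
\[
S_X:=\bigoplus_C \Pic^0(C)\otimes_\Z\R .
\]
The condition on $\XS$ in Theorem \ref{ThmA} says that $S_X=0$. Each edge $e$ of $\Sigma$ corresponds to a node $p_e$ of $\XS_s$. A real $1$-cycle $z$ on $\Sigma$ therefore gives a real divisor $\sum z_e[p_e]$ of degree zero on each component $C$, where the sum runs over the edges leaving $C$. Taking classes defines a linear map $\delta\colon\HH_1(\Sigma,\R)\to S_X$.

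\begin{theointro}\label{ThmB}
There is an exact sequence
\[
0\to\HH^{1,0}(\Xan)\to\HH_1(\Sigma,\R)\xrightarrow{\ \delta\ }S_X\to\HH^{1,1}(\Xan)\xrightarrow{\ m\ }\R\to0,
\]
where $m$ is the total mass of a form along the edges of a sufficiently large skeleton.
\end{theointro}

The proof also recovers the following results of \cite{JellHodge}.
\begin{itemize}
\item The condition in Theorem \ref{ThmA} may be tested on any strictly semistable model.
\item If the residue field is $\C$, then $h^{1,1}$ is finite exactly when all components of $\XS_s$ are rational (see Corollary \ref{cor numbers}).
\end{itemize}

\subsection{Relation with previous results}

Jell and V.~Wanner proved duality for Mumford curves \cite{JellWanner}. Y.~Liu showed that $h^{1,1}=1$ for curves over $\C_p$ \cite{Liu}, and that duality can fail over other fields \cite[Section 5]{Liu2}.

The proof of Theorem \ref{ThmA} in \cite{JellHodge} passes from forms to affine functions, from these to harmonic functions, and from these to A.~Thuillier's lisse functions, with a long exact sequence of sheaf cohomology at each step. It uses the Poincar\'e lemma \cite{JellPoincare}, Thuillier's potential theory \cite{Thuillier}, and the description of harmonic modulo affine functions by Picard groups, due to Thuillier \cite[Lemme 2.3.22]{Thuillier} and Wanner \cite[Theorem 5.2.4]{Wanner}. We use none of these results, but we owe two ideas to them. That principal divisors detect smoothness is the insight of Thuillier and Wanner, whose results correspond to the closed case of Proposition \ref{prop primitive}(ii). Formula \eqref{primitive} is the radial homotopy operator, used for superforms in \cite{JellPoincare}. Theorem \ref{ThmB} is an explicit counterpart of the exact sequences in \cite[Section 3]{JellHodge}.

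W.~Gubler, Jell and J.~Rabinoff \cite{GJR} proved that duality always holds for a larger complex, that of weakly smooth forms. Describing forms by functions on edges, and computing cohomology on the resulting graph, is the method of their paper. What we add is the criterion of Proposition \ref{prop primitive}, which makes this method work for the forms of Chambert-Loir and Ducros. We do not revisit the results of \cite{JellHodge} on open subsets of $\Xan$.

\subsection{Notation and notions in other papers}

For functions and forms on $\Xan$, \emph{smooth} always has the meaning of \cite{CLD}, which differs from those of \cite{Thuillier} and \cite{GJR}. For functions of real variables we write $C^\infty$.

\subsection{Techniques and outline of the paper}

Section \ref{sec prelim} lists everything we quote: the definition and integration of forms, the basic properties of skeleta, and the slope formula. In Section \ref{sec flows} we restrict forms to edges, where $d''$ becomes the derivative in one variable, and we decide when a primitive of a smooth form is smooth. We never need to decide which $(1,1)$-forms on a graph are smooth, and this keeps the argument short. Section \ref{sec PD} deduces both theorems by linear algebra on a finite graph.

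\section{Preliminaries}\label{sec prelim}

We keep the notation of the introduction and write $\Ktilde$ for the residue field of $K$. The model $\XS$ exists by the semistable reduction theorem and is fixed throughout.

\subsection{Analytification and skeleta}

The space $\Xan$ is compact and Hausdorff. If $x\in\Xan$ is not a $K$-point, then $K(X)$ is dense in the completed residue field $\mathscr H(x)$. If $x$ is of type II, the residue field of $\mathscr H(x)$ is the function field of a smooth projective $\Ktilde$-curve $C_x$. For $f\in K(X)^\times$ we write $\tilde f_x$ for the reduction of $f/c$, where $c\in K$ and $|c|=|f(x)|$. By density, every non-zero rational function on $C_x$ arises in this way. A real divisor on $C_x$ is \emph{principal} if it is a real linear combination of divisors of rational functions. Thus $\Pic^0(C_x)\otimes\R$ is the space of real divisors of degree zero modulo the principal ones.

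A semistable vertex set is a finite set of type II points whose complement is a disjoint union of open discs and finitely many open annuli. Together with the central intervals of the annuli it forms a finite connected metric graph in $\Xan$. The dual graph $\Sigma$ is of this kind. By a \emph{skeleton} we mean such a graph whose vertices include those of $\Sigma$. To \emph{enlarge} a skeleton is to pass to one with more vertices. We use the following facts from \cite[Sections 3--5]{BPR}.

\begin{enumerate}[label=(S\arabic*), ref=(S\arabic*)]
\item\label{S1} A skeleton $\Gamma$ has a continuous retraction $\tau_\Gamma\colon\Xan\to\Gamma$. It sends each component of $\Xan\setminus\Gamma$, which is an open disc, to its boundary point. The preimage of an open edge is an annulus with a coordinate $T$ such that $-\log|T|=t\circ\tau_\Gamma$, where $t$ is arc length on the edge.

\item\label{S2} Any finite set of type II points consists of vertices of some skeleton. Enlarging a skeleton subdivides edges and attaches finite trees. In particular, no skeleton has loop edges, and all have the same space of real $1$-cycles $\HH_1(\Sigma,\R)$.

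\item\label{S3} For $x$ of type II, the germs of edges $e$ leaving $x$, taken over all skeleta, correspond bijectively to the points $p_e\in C_x(\Ktilde)$. For the vertices $x$ of $\Sigma$, the $C_x$ are the components of $\XS_s$, and the edges of $\Sigma$ correspond to the nodes. All other $C_x$ are rational.

\item\label{S4} (Slope formula.) Let $f_1,\dots,f_n\in K(X)^\times$ and $u_i=-\log|f_i|$. Let $Z_i\subset\Xan$ be a compact set containing no zero or pole of $f_i$. Then any skeleton can be enlarged to a skeleton $\Gamma$ such that each $u_i$ is affine on each edge of $\Gamma$ and $u_i=u_i\circ\tau_\Gamma$ on $Z_i$. The slope of $u_i$ on an edge $e$ of $\Gamma$ leaving $x$ is the order of $\tilde f_{i,x}$ at $p_e$.
\end{enumerate}

The slope formula is \cite[Theorem 5.15]{BPR}, where the skeleton has an infinite ray towards each zero and pole. Cutting these rays off close enough to their ends gives \ref{S4}.

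\subsection{Tropical Dolbeault cohomology}\label{sec forms}

We recall the definition of forms from \cite[Sections 3--5]{Gubler}. Let $U\subset X$ be a Zariski open subset for which representatives $f_1,\dots,f_n$ of a basis of $\mathcal O(U)^\times/K^\times$ give a closed embedding into a torus. The map
\[
u=(u_1,\dots,u_n)\colon U^{\an}\to\R^n,\qquad u_i=-\log|f_i|,
\]
is proper, and its image is a finite union of segments and rays. A \emph{chart} is a set $W=u^{-1}(\Omega)$ with $\Omega$ open in this image. The charts form a basis of the topology. Forms of bidegree $(0,0)$, $(1,0)$, $(0,1)$ and $(1,1)$ are given locally, on charts, by expressions
\begin{equation}\label{local forms}
g(u),\quad \sum_i g_i(u)\,d'u_i,\quad \sum_i g_i(u)\,d''u_i,\quad \sum_{i,j}g_{ij}(u)\,d'u_i\wedge d''u_j
\end{equation}
with coefficients in $C^\infty(\R^n)$. Forms of bidegree $(0,0)$ are functions on $\Xan$. An expression of positive degree is zero on $W$ if and only if, for each segment $\sigma\subset\Omega$, it vanishes at the points of $\sigma$ on vectors parallel to $\sigma$. The operator $d''$ is given by $d''g(u)=\sum_j\partial_jg(u)\,d''u_j$, $d''d'u_i=0$ and the graded Leibniz rule.

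When $U$ shrinks, the old coordinates are affine functions of the new ones, and this is how expressions on different charts are compared. Consequently \eqref{local forms} defines forms near a point $x$ for arbitrary rational functions $f_i$ without zero or pole at $x$.

About the integral we need only that it induces a \emph{non-zero linear form on} $\HH^{1,1}(\Xan)$. It vanishes on exact forms by Stokes' theorem \cite[Theorem 5.17]{Gubler}. It is defined by integrating over the edges of $u(U^{\an})$ with positive weights, so it is non-zero on $g(u)\,d'u_1\wedge d''u_1$ for a suitable bump function $g\geq0$.

\section{Forms, flows and principal divisors}\label{sec flows}

In this section we rewrite forms as functions on edges and determine which primitives of smooth forms are smooth.

\subsection{Relation between forms and flows}

\begin{defn}
A \emph{potential} on a skeleton $\Gamma$ is a continuous function that is $C^\infty$ on each closed edge. A \emph{flow} $\alpha$ on $\Gamma$ assigns to each oriented closed edge $e$ a $C^\infty$ function $\alpha_e$ on $e$, which changes sign when $e$ is reversed. A \emph{density} $\omega$ is defined in the same way, but without the change of sign.

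We identify these objects with their extensions to larger skeleta: a potential is viewed as a function on $\Xan$ via $\tau_\Gamma$, and flows and densities are extended by zero. The \emph{mass} of a density, and the \emph{divisor} of a flow at a type II point $x$, are
\[
m(\omega):=\sum_{e}\int_e\omega_e\,dt,
\qquad
\divisor_x\alpha:=\sum_{e\text{ leaving }x}\alpha_e(x)\,[p_e].
\]
The first sum counts each edge once. The second is a real divisor on $C_x$, computed on a skeleton that has $x$ as a vertex.
\end{defn}

A dot denotes the derivative with respect to arc length. It takes potentials to flows and flows to densities. The product of two flows is a density. The fundamental theorem of calculus on each edge gives
\begin{equation}\label{FTC}
m(\dot\alpha)=-\sum_x\deg\divisor_x\alpha .
\end{equation}

\begin{defn}
A potential $h$, a flow $\alpha$ or a density $\omega$ is \emph{smooth at} $x\in\Xan$ if on a neighborhood $W$ of $x$ it has the form
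\begin{equation}\label{local flows}
h=g(u),\qquad\alpha=\sum_i g_i(u)\,\dot u_i,\qquad\omega=\sum_{i,j}g_{ij}(u)\,\dot u_i\dot u_j .
\end{equation}
Here the coefficients are $C^\infty$, and $u_i=-\log|f_i|$ for rational functions $f_i$ without zero or pole at $x$. The last two equations are required on $W\cap e$, up to finitely many points, for every oriented edge $e$ of every skeleton. \emph{Smooth} means smooth at all points of $\Xan$.
\end{defn}

The next lemma says that this only restates the definition of forms.

\begin{lem}\label{lem dictionary}
Replacing $d'u_i$ and $d''u_i$ by $\dot u_i$ identifies $\AS^{0,0}(\Xan)$ with the smooth potentials, each of $\AS^{1,0}(\Xan)$ and $\AS^{0,1}(\Xan)$ with the smooth flows, and $\AS^{1,1}(\Xan)$ with the smooth densities. For $h,\alpha,\beta$ of bidegrees $(0,0),(1,0),(0,1)$ we have
\[
d''h=\dot h,\qquad d''\alpha=-\dot\alpha,\qquad\alpha\wedge\beta=\alpha\beta .
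\]
\end{lem}

\begin{proof}
The substitution evaluates \eqref{local forms} on the velocity of the piecewise affine path $u|_e$. It commutes with affine changes of coordinates and kills the expressions that are zero, so it is well defined.

Suppose it kills an expression of positive degree on a chart $W=u^{-1}(\Omega)$, and let $\sigma\subset\Omega$ be a compact segment. Applying \ref{S4} to the compact set $u^{-1}(\sigma)$ gives a skeleton $\Gamma$, with $u$ affine on its edges, such that $\sigma\subset u(\Gamma)$. All but finitely many points of $\sigma$ are therefore of the form $u(y)$, with $y\in W\cap\Gamma$ and with $\dot u(y)$ non-zero and parallel to $\sigma$. By continuity the expression vanishes along $\sigma$. Hence the substitution is injective on forms over any open set.

Given a global form, cover $\Xan$ by the interiors of finitely many compact sets, each inside a chart on which the form is given by \eqref{local forms}. Apply \ref{S4} to all these sets and their coordinates at once. The resulting functions \eqref{local flows} are $C^\infty$ on the closed edges of $\Gamma$. Off $\Gamma$ they are locally constant in degree zero and vanish in positive degree. So they define a smooth potential, flow or density on $\Gamma$. Conversely, the local expressions of a smooth potential, flow or density define forms, and these glue by injectivity. The three formulas follow from the definitions and the chain rule, because $u$ is piecewise affine.
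\end{proof}

\subsection{Smoothness of primitives}

\begin{prop}\label{prop primitive}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item A potential, flow or density on $\Gamma$ is smooth at every point of $\Xan$ that is not a vertex of $\Gamma$.
\item A flow $\alpha$ is smooth if and only if $\dot\alpha$ is smooth and $\divisor_x\alpha$ is principal for every type II point $x$.
\item A potential $h$ is smooth if $\dot h$ is smooth.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Off $\Gamma$, potentials are locally constant and flows and densities vanish. Let $x$ be interior to an edge $e$, and take $T$ as in \ref{S1}. By density there is $f\in K(X)^\times$ with $|f-T|<|T|$ at $x$, hence near $x$. Then $u=-\log|f|$ equals $t\circ\tau_\Gamma$ near $x$. Viewing functions on $e$ as functions of $t$, we get $h=h|_e(u)$, $\alpha=\alpha_e(u)\,\dot u$ and $\omega=\omega_e(u)\,\dot u^2$ near $x$.

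(ii) If $\alpha$ is smooth, so is $\dot\alpha$. If $\alpha=\sum g_i(u)\,\dot u_i$ near a type II point $x$, the slope formula gives
\[
\divisor_x\alpha=\sum_i g_i(u(x))\,\divisor\tilde f_{i,x},
\]
which is principal.

For the converse it suffices, by (i), to prove smoothness at a type II point $x$. By hypothesis there are $f_1,\dots,f_n\in K(X)^\times$ and $\lambda_i\in\R$ with
\[
\dot\alpha=\sum_{i,j}g_{ij}(u)\,\dot u_i\dot u_j\ \text{ near }x,
\qquad
\divisor_x\alpha=\sum_i\lambda_i\divisor\tilde f_{i,x}.
\]
One list of functions serves both purposes, since zero coefficients are allowed. Scaling the $f_i$ and translating the $g_{ij}$, we may assume $u(x)=0$. By \ref{S4}, we may regard $\alpha$ as a flow on a skeleton $\Gamma$ with vertex $x$, such that $u$ is affine on its edges and $u=u\circ\tau_\Gamma$ near $x$. Define $G_i\in C^\infty(\R^n)$ by
\begin{equation}\label{primitive}
G_i(y):=\lambda_i+\sum_j y_j\int_0^1g_{ij}(sy)\,ds .
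\end{equation}
On an edge $e$ of $\Gamma$ leaving $x$, parametrized by the distance $t$ from $x$, we have $u=ta$ for some $a\in\R^n$. The slope formula gives $\alpha_e(0)=\sum\lambda_ia_i$. So for small $t$,
\[
\sum_iG_i(ta)\,a_i=\alpha_e(0)+\int_0^t\sum_{i,j}g_{ij}(sa)\,a_ia_j\,ds=\alpha_e(t).
\]
Thus $\alpha=\sum G_i(u)\,\dot u_i$ near $x$ on $\Gamma$. Off $\Gamma$ both sides vanish near $x$. Hence $\alpha$ is smooth at $x$.

(iii) Again let $x$ be of type II. Write $\dot h=\sum g_j(u)\,\dot u_j$ near $x$, with $u$ and $\Gamma$ arranged as above, and put $G(y):=h(x)+\sum_jy_j\int_0^1g_j(sy)\,ds$. The same computation gives $h=G(u)$ near $x$ on $\Gamma$. Both sides factor through $\tau_\Gamma$ near $x$, so they agree near $x$ in $\Xan$.
\end{proof}

\section{Poincar\'e duality and finite dimensionality}\label{sec PD}

\subsection{Poincar\'e duality for smooth projective curves}

We use the identifications of Lemma \ref{lem dictionary}. Since skeleta are connected, $\HH^{0,0}(\Xan)=\R$.

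Call a flow $\alpha$ \emph{balanced} if $\deg\divisor_x\alpha=0$ for all type II points $x$. A flow $c$ that is constant on each edge of a skeleton is a real $1$-chain, with boundary $-\sum_x(\deg\divisor_xc)[x]$. By \ref{S2}, $\HH_1(\Sigma,\R)$ is therefore the space of balanced flows with derivative zero.

\begin{proof}[Proof of Theorem \ref{ThmB}]
Let $F$ be the space of balanced flows with smooth derivative, $A=\AS^{1,0}(\Xan)$ the space of smooth flows, and $B$ the space of smooth densities of mass zero. By \ref{S3}, $S_X$ is the direct sum of the spaces $\Pic^0(C_x)\otimes\R$ over all type II points. Taking the classes of the divisors $\divisor_x\alpha$ thus defines a map $\cl\colon F\to S_X$, which restricts to $\delta$ on $\HH_1(\Sigma,\R)$. We claim that the sequences
\begin{gather}
0\to A\to F\xrightarrow{\ \cl\ }S_X\to0,\label{seq one}\\
0\to\HH_1(\Sigma,\R)\to F\xrightarrow{\ \alpha\mapsto\dot\alpha\ }B\to0\label{seq two}
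\end{gather}
are exact. The kernel in \eqref{seq one} is given by Proposition \ref{prop primitive}(ii). In \eqref{seq two} the derivative lands in $B$ by \eqref{FTC}, and its kernel was described above. It remains to prove surjectivity.

For \eqref{seq one}, let $D$ be a real divisor of degree zero on $C_x$. Take a skeleton that has an edge $e$ leaving $x$ for each point $p_e$ in the support of $D$. On each such edge, let $\alpha_e$ equal the coefficient of $p_e$ near $x$ and vanish near the other end. Put $\alpha=0$ on the remaining edges. Then $\divisor_x\alpha=D$, and all other divisors of $\alpha$ are zero. The density $\dot\alpha$ vanishes near the vertices, so it is smooth by Proposition \ref{prop primitive}(i). Hence $\alpha\in F$ and $\cl(\alpha)=[D]$.

For \eqref{seq two}, let $\omega\in B$ be a density on $\Gamma$. Integrating on each edge separately gives a flow $\alpha$ with $\dot\alpha=\omega$. By \eqref{FTC} the numbers $\deg\divisor_x\alpha$ sum to zero. As $\Gamma$ is connected, there is a $1$-chain $c$ with $\deg\divisor_xc=\deg\divisor_x\alpha$ at every vertex. Then $\alpha-c$ lies in $F$ and has derivative $\omega$.

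The two sequences give
\[
\HH^{1,0}(\Xan)=A\cap\HH_1(\Sigma,\R)=\ker\delta
\]
and
\[
B/d''A\;\cong\;F/\bigl(A+\HH_1(\Sigma,\R)\bigr)\;\cong\;\coker\delta .
\]
Now $B/d''A$ is the kernel of $m\colon\HH^{1,1}(\Xan)\to\R$. This map is onto, because a bump density inside an edge is smooth by Proposition \ref{prop primitive}(i).
\end{proof}

The next lemma is the case of curves of the comparison with singular cohomology in \cite{JellPoincare}. We include the short proof.

\begin{lem}\label{lem periods}
The map $(z,\beta)\mapsto m(z\beta)$ induces a perfect pairing
\[
\HH_1(\Sigma,\R)\times\HH^{0,1}(\Xan)\to\R .
\]
\end{lem}

\begin{proof}
The number $m(z\beta)=\sum_ez_e\int_e\beta_e\,dt$ is the integral of $\beta$ along the cycle $z$. A flow on a skeleton integrates to zero along all cycles if and only if it is the derivative of a potential. If the flow is smooth, so is the potential, by Proposition \ref{prop primitive}(iii). The pairing is therefore well defined and non-degenerate on the right. If $z_e\neq0$, a bump flow inside $e$ is smooth and pairs non-trivially with $z$. So the pairing is also non-degenerate on the left. It is perfect because $\HH_1(\Sigma,\R)$ has finite dimension.
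\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Since $\XS$ was arbitrary, it suffices to show that duality holds if and only if $S_X=0$.

Suppose that duality holds. Then $h^{1,0}=h^{0,1}=\dim\HH_1(\Sigma,\R)$ by Lemma \ref{lem periods}, so $\delta=0$ by Theorem \ref{ThmB}. Also $h^{1,1}=h^{0,0}=1$, so $\delta$ is surjective. Hence $S_X=0$.

Suppose that $S_X=0$. By Theorem \ref{ThmB}, $\HH^{1,0}(\Xan)=\HH_1(\Sigma,\R)$ and $m\colon\HH^{1,1}(\Xan)\to\R$ is an isomorphism. The integral is a non-zero linear form on this one-dimensional space, so it is a non-zero multiple of $m$. Up to this factor, the pairings \eqref{pairings} are the multiplication $\R\times\R\to\R$ and the pairing of Lemma \ref{lem periods}. Both are perfect.
\end{proof}

\subsection{Dimensions of cohomology}

\begin{cor}\label{cor numbers}
Let $b$ be the first Betti number of $\Sigma$. Then
\[
h^{0,0}=1,\qquad h^{0,1}=b,\qquad h^{1,0}=b-\operatorname{rank}\delta,\qquad h^{1,1}=1+\dim\coker\delta .
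\]
If $\Ktilde=\C$, then $h^{1,1}$ is finite if and only if every component of $\XS_s$ is rational.
\end{cor}

\begin{proof}
The formulas follow from Theorem \ref{ThmB} and Lemma \ref{lem periods}. As $\delta$ has finite rank, $h^{1,1}$ is finite exactly when $\dim S_X$ is. For a complex curve $C$ of genus $g$ we have $\Pic^0(C)\cong(\R/\Z)^{2g}$. This group is trivial for $g=0$ and has infinite rank for $g>0$.
\end{proof}

\end{document}
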